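\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Ric{{\rm Ric}}
\def\Vol{{\rm Vol}}
\def\<{\langle}
\def\>{\rangle}
\def\e{\varepsilon}
\def\cE{{\mathcal E}}
\def\cV{{\mathcal V}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cA{{\mathcal A}}
\def\bH{{\mathbb H}}

\begin{document}

\title[Critical metrics of the $L^p$-norm of scalar curvature]
{The rigidity exponent for critical metrics of the $L^p$-norm of scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>1$. On a closed $n$-manifold we consider the $L^p$-norm of the scalar
curvature as a functional of metrics of fixed volume. Einstein and scalar flat
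metrics are critical points. For $n\geq 5$, we prove that they are the only
critical points whose scalar curvature does not change sign, on all such
manifolds, if and only if $p\geq n/2$. For every $p<n/2$ we construct critical
metrics whose scalar curvature is negative and nonconstant. For exponents close
to $n/2$ the construction uses arithmetic hyperbolic manifolds, and it works in
dimension three also. As an application, for every odd integer $p\geq 3$ we
determine, with no assumption on the sign, the dimensions in which all critical
metrics of the normalized integral of the $p$-th power of the scalar curvature
are Einstein or scalar flat.
\end{abstract}

\maketitle

\section{Introduction}

Einstein metrics are the critical points of the total scalar curvature among
metrics of fixed volume. This functional is unbounded in both directions, and
since the work of Berger \cite{Ber} it has been customary to look for preferred
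metrics by means of norms of the curvature instead. The simplest of these are
the $L^p$-norms of the scalar curvature $s$. Einstein and scalar flat metrics are
critical for each of them, and the basic question is whether there are any other
critical points. It is discussed for $p=2$ in \cite[Chapter 4]{Bes} and
\cite{An}, and it was taken up for all integer exponents by Yagi \cite{Ya}.

The results in the literature point towards rigidity. For $p=2$ there are no
other critical points in dimension four, and there are none with $s\geq 0$, by
Anderson \cite{An} in dimension three and by Catino \cite{Ca} in general.
Simanca \cite{Si} has asserted that for $p=2$ there are none at all. For the
unconstrained quadratic functional, Catino, Mastrolia and Monticelli \cite{CMM1}
and Zhang \cite{Zh} showed that complete critical metrics of finite energy are
scalar flat in dimensions $n\geq 5$. Nontrivial complete examples exist
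\cite{CMM2}, but they are noncompact.

We show here that the answer is governed by the scale invariant exponent $n/2$.
If $p\geq n/2$, a critical metric whose scalar curvature does not change sign is
Einstein or scalar flat; this is elementary. Our main result is the converse.
\emph{For every $n\geq 5$ and every $p$ with $1<p<n/2$, there is a closed
$n$-manifold with a critical metric whose scalar curvature is negative and
nonconstant.} In particular, the assertion of \cite{Si} does not hold for
$n\geq 5$.

After a conformal change, the problem becomes the Einstein equation coupled to
a scalar field. At a solution with $\Ric=-g$, the linearized field equation is
$\Delta\phi+\mu\phi=0$, where
\begin{equation}\label{mu}
\mu=\frac{n(n-2p)}{2(n-1)(p-1)}\, .
\end{equation}
This number decreases from $\infty$ to $0$ as $p$ goes from $1$ to $n/2$. It is
fixed by $n$ and $p$, so there is no parameter along which to bifurcate, and we
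have to vary the manifold. When $\mu$ is large, an ordinary differential equation
suffices. When $\mu>1/4$, we can use the oscillations of eigenfunctions on the
hyperbolic plane. The main difficulty is the range $\mu\leq 1/4$, which contains
all exponents close to $n/2$, and where no such oscillations occur. There we
assemble hyperbolic three-manifolds from arithmetic pieces, and show that a
minimal assembly is close enough to resonance for a degree argument to apply.

The plan of the paper is the following. In \S2 we recall the critical point
equation, prove the rigidity statement, and pass to the conformal picture. In
\S3 we find periodic solutions for $\mu\geq 3$. In \S4 we give a spectral
criterion for the existence of solutions near a product of hyperbolic metrics.
We verify it for $1/4<\mu<3$ in \S5, and for $\mu\leq 1/4$ in \S6. In \S7 we
state and prove the main theorem, and apply it to integer exponents.

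\section{Critical metrics}

Manifolds are connected and of dimension $n\geq 3$, metrics are smooth, and
$\Delta={\rm tr}\,\nabla^2$. By eigenvalues we mean those of $-\Delta$. For
$p>1$ and $M$ closed, we set
$$\cE_p(g)=\Vol(g)^{\frac{2p-n}{n}}\int_M |s_g|^p\, dv_g\, .$$
Let $u=|s|^{p-2}s$, and let $\bar m$ be the mean value of $|s|^p$. The formula
for the variation of $s$ shows that $g$ is critical if and only if
\begin{equation}\label{el}
\nabla^2u-(\Delta u)g-u\,\Ric+\frac{1}{2p}\Bigl(|s|^p-\frac{n-2p}{n}\,\bar m\Bigr)g=0\, .
\end{equation}
The trace of this equation is
\begin{equation}\label{tr}
\Delta u=\kappa\,(|s|^p-\bar m)\, ,\qquad \kappa=\frac{n-2p}{2p(n-1)}\, .
\end{equation}
Both hold at first in the sense of distributions, and (\ref{tr}) then implies
that $u\in C^2$. If $p\neq n/2$ and (\ref{el}) holds with some constant $\bar m$,
integration of (\ref{tr}) shows that this constant is the mean value.

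The next result is proved by the arguments known for $p=2$ \cite{An,Ca}.

\begin{proposition}\label{rigid}
Let $g$ be critical for $\cE_p$. If $s\geq 0$, or if $s\leq 0$ and $p\geq n/2$,
then $g$ is Einstein or scalar flat.
\end{proposition}

\begin{proof}
Let $z$ be the trace-free Ricci tensor. By (\ref{el}), $uz$ is the trace-free
part of $\nabla^2u$, so it suffices to show that $s$ is constant. The Bianchi
identity gives
$$\int u|z|^2=\int\<\nabla^2u,z\>=-\frac{n-2}{2n}\int\<du,ds\>\, .$$
If $s\geq 0$, this forces $ds=0$. If $p=n/2$, then $u$ is harmonic. If $s\leq 0$
and $p>n/2$, then (\ref{tr}) at a minimum of $u$ gives $\max|s|^p\leq\bar m$, so
again $s$ is constant.
\end{proof}

From now on until \S7 we assume that $1<p<n/2$. We set
$$a=\frac{n-1}{n-2}\, ,\quad \alpha=\frac{n-2p}{(p-1)(n-2)}\, ,\quad
\beta=\frac{n}{n-2}\, ,\quad \gamma=\frac{n-2}{2a}\, ,$$
$$W(\phi)=\frac{\beta e^{\alpha\phi}+\alpha e^{-\beta\phi}}{\alpha+\beta}\, .$$
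The function $W$ is convex and proper, $W(0)=1$, $W'(0)=0$, and
$\gamma W''(0)=\gamma\alpha\beta=\mu$. Since $W'''(0)=\alpha\beta(\alpha-\beta)$,
\begin{equation}\label{third}
W'''(0)\neq 0\quad\text{unless}\quad \mu=\frac{n^2}{2(n-1)}\, .
\end{equation}
We shall solve the system
\begin{equation}\label{sys}
\Ric_{\hat g}=a\, d\phi\otimes d\phi-W(\phi)\,\hat g\, ,\qquad
\Delta_{\hat g}\phi+\gamma W'(\phi)=0\, .
\end{equation}
Its relation to (\ref{el}) is a conformal change that is familiar in relativity
\cite{Wh}; see also \cite{CMM1}.

\begin{lemma}\label{conf}
If $(\hat g,\phi)$ solves {\rm (\ref{sys})} on a closed manifold, then
$g=e^{-2\phi/(n-2)}\hat g$ is critical for $\cE_p$, and
$s_g=-n\,e^{\phi/(p-1)}$.
\end{lemma}

\begin{proof}
Let $v=e^\phi$ and $y=v^{p/(p-1)}=e^{(\alpha+\beta)\phi}$. With undecorated
quantities referring to $g$, we have
$$\Ric_{\hat g}=\Ric-\frac{\nabla^2v}{v}+a\,d\phi\otimes d\phi
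-\frac{\Delta v}{(n-2)v}\,g\, ,\qquad \Delta v=e^{\beta\phi}\Delta_{\hat g}\phi\, .$$
So (\ref{sys}) gives $\Delta v=-n\kappa(y-1)$, and
$$\nabla^2v-(\Delta v)g-v\,\Ric=(e^{\beta\phi}W-a\Delta v)\,g=\frac{ny-(n-2p)}{2p}\,g\, .$$
Taking the trace, we find that $vs=-ny$. Hence $u=-n^{p-1}v$ and $|s|^p=n^py$,
and the last equation is (\ref{el}) with $\bar m=n^p$.
\end{proof}

\section{Periodic solutions}

In this section $n\geq 5$ and $\mu\geq 3$. The solutions we look for are
Riemannian analogues of the bouncing universes discussed by Page \cite{Pa}. Let
$d=n-1$, $x=\sqrt a\,\phi$ and $V(x)=W(\phi)$, and consider
\begin{equation}\label{ode}
x''+\eta x'=-\tfrac{d-1}{2}V'(x)\, ,\qquad \eta'=V(x)-x'^2-\eta^2/d\, .
\end{equation}
Define $b>0$ by $\eta=d\,b'/b$, and put
$$E=x'^2+(d-1)V\, ,\qquad K=V-\frac{\eta'+\eta^2}{d}
=\frac1d\Bigl(E-\frac{d-1}{d}\eta^2\Bigr)\, .$$
Then $E'=-2\eta x'^2$, and $b^2K$ is constant. This constant is positive if
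$\eta$ vanishes somewhere. If $g_F$ is a metric on a $d$-manifold with
$\Ric_{g_F}=-b^2K\,g_F$, the formulae for a warped product show that
$\hat g=dt^2+b^2g_F$ and $\phi$ solve (\ref{sys}).

The system (\ref{ode}) is invariant under $(t,\eta)\mapsto(-t,-\eta)$. So if $x'$
and $\eta$ vanish simultaneously at two different times, then $x$ and $b$ are
periodic.

As $x\to-\infty$ and $x\to+\infty$, the ratio $(d-1)|V'|/2V$ tends to
$n/(2\sqrt a)$ and $\mu\sqrt{(n-1)(n-2)}/n$, respectively. Both limits exceed
$2$. We fix $X>0$ such that $(d-1)|V'|\geq 4V$ for $|x|\geq X$.

\begin{lemma}\label{trap}
Suppose that $x'(0)=0$, $\eta(0)\leq 0$, $|x(0)|\geq X+4$, and $x'\neq 0$ on
$(0,t_1)$. Let $x_1$ be the point at distance $4$ from $x(0)$ in the direction of
the origin, and assume that $x$ reaches $x_1$ by the time $t_1$. If $x(t_1)$ lies
in the closed interval between $x_1$ and $0$, or if $(d-1)V(x_1)>d\,V(x(t_1))$,
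then $\eta(t_1)<0$.
\end{lemma}

\begin{proof}
Reflecting $x$ and $V$ if necessary, we assume that $x(0)<0$. Until $x$ reaches
$x_1$ we have $x''\geq 2V-\eta x'$. So $y=x'-2\eta$ satisfies $y'\geq x'y/2$, and
therefore $\eta\leq x'/2$. It follows that $d(x'^2)/dx\geq 4V-x'^2$. As $V$
decreases, we get $x'^2\geq 4(1-e^{-1})V\geq 2V$ for $x(0)+1\leq x\leq x_1$. On
this interval $\eta'\leq-x'^2/2$, and the ratio $\rho=\eta/x'\leq 1/2$ satisfies
$d\rho/dx\leq-1/2+\rho^2\leq-1/4$ wherever it is nonnegative. Thus $\eta<0$ and
$x'^2>V$ at $x_1$.

These two inequalities persist until $x=0$, since while they hold $x'$ increases,
and $V$ and $\eta$ decrease. Beyond the origin we use the second hypothesis. As
long as $\eta<0$ the energy $E$ increases, so $E\geq(d-1)V(x_1)>d\,V$. This gives
$x'^2>V$, and hence $\eta'<0$.
\end{proof}

\begin{proposition}\label{large}
Let $n\geq 5$ and $\mu\geq 3$, and let $F$ be a closed Einstein $(n-1)$-manifold
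of negative scalar curvature. Then {\rm (\ref{sys})} has a solution on
$S^1\times F$ with $\phi$ nonconstant.
\end{proposition}

\begin{proof}
For $\xi>0$, take the solution with $x(0)=-\xi$ and $x'(0)=\eta(0)=0$. Let
$(0,T)$ be the largest interval on which it exists and $x'>0$. We say that it
\emph{turns} if it extends to $T<\infty$. In that case $x'(T)=0$, and $x(T)>0$
and $x''(T)<0$ because $x\not\equiv 0$. Let $\cP$ be the set of $\xi$ for which
one of the following holds:
\begin{enumerate}
\item[a)] the solution turns, and $\eta(T)>0$;
\item[b)] $\eta>0$ and $E<d$ at some time in $(0,T)$.
\end{enumerate}
The inequalities in (b) persist in forward time, as they imply $x'^2<1\leq V$.
The set $\cP$ is open, and it contains all small $\xi$.

We claim that for $\xi\in\cP$, $|x|$ is bounded on $[0,T)$ independently of $\xi$.
In case (b) we eventually have $V<d/(d-1)$. This bounds $x$ from above, and
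Lemma \ref{trap} bounds $\xi$. In case (a) we apply the lemma to the solution and
to its time reversal from $T$. If $\xi$ and $x(T)$ were both at least $X+4$, then
$\eta$ would have both signs at $x=0$. So one of them is less than $X+4$, and
the lemma bounds the other.

Consider now $\xi=\sup\cP$, which is not in $\cP$. By continuity, $x$ is bounded
on $[0,T)$. Suppose that the solution does not turn. Since $K>0$, we have
$|\eta|\leq C(1+x')$, so $\log(1+x'^2)$ is a Lipschitz function of $x$. Thus $x'$
and $\eta$ are bounded, $T=\infty$, and $x'$ has a limit, which must be zero. By
(\ref{ode}) we get $x\to 0$, and so $E\to d-1$. As $E>d-1$, the function $\eta$ is
positive at arbitrarily large times. Then (b) holds, a contradiction.

So the solution turns, and so do the nearby ones. Those with parameter in $\cP$
turn with $\eta>0$. Hence $\eta(T)\geq 0$, and equality holds since
$\xi\notin\cP$. This solution is periodic, and we rescale $g_F$ to have the
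required Einstein constant.
\end{proof}

\section{A spectral criterion}

Let $k\in\{2,3\}$, and scale the hyperbolic space $\bH^k$ so that its Einstein
constant is $-1$. Let $\Gamma$ be a cocompact discrete group of isometries, which
may contain reflections, and let $B=\bH^k/\Gamma$. If $k=2$, we assume that
$\Gamma$ is generated by the reflections in the sides of a triangle. Tensors on
$B$ are $\Gamma$-invariant tensors on $\bH^k$. Let $(F,g_F)$ be a closed
$(n-k)$-manifold with $\Ric_{g_F}=-g_F$, or a point if $n=k=3$.

We choose a number $N$ with
$\#\{\sigma\in\Gamma:\ {\rm dist}(x,\sigma x)\leq 8\}\leq N$ for all $x$, and use
the measure $d\nu=N\,dv$ on $B$. We write $\|\cdot\|$ for the norm of $L^2(\nu)$.
For a tensor $w$, let $|w|_i(x)$ be its $C^{i,1/2}$-norm on the unit ball of
$\bH^k$ about $x$, and let $\|w\|_i=\|\,|w|_i\|$. The integral of a nonnegative
invariant function over a ball of radius $4$ is at most its $\nu$-integral over
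$B$. Hence
\begin{equation}\label{sup}
\sup|w|_i\leq C\|w\|_i\, .
\end{equation}
In this section, constants depend on $n$ and $p$ only.

\begin{proposition}\label{crit}
Assume that $W'''(0)\neq 0$. There is $\e_0=\e_0(n,p)>0$ with the following
property. Let $\delta,\theta,m\in(0,1]$, with $\delta<\mu$, and let $\cV$ be the
sum of the eigenspaces of $B$ with eigenvalues in $[\mu-\delta,\mu+\delta]$.
Suppose that $\cV\neq 0$, that $\mu$ is not an eigenvalue, and that there is a
smooth function $f$ on $B$ with $|f|_2\leq 1$ and
\begin{align}
\int fv^2\,d\nu&\geq\theta\int(|f|_2+m)\,v^2\,d\nu\quad\text{for all }v\in\cV\, ,\label{h1}\\
\|(\Delta+\mu)f\|&\leq\e_0\,\delta\,\theta^2m^{3/2}\, .\label{h2}
\end{align}
Then {\rm (\ref{sys})} has a solution with $\phi$ nonconstant on $B'\times F$, for
any closed manifold $B'$ that covers $B$.
\end{proposition}

Such a cover $B'$ exists by Selberg's lemma.

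\begin{proof}
Let $g_0$ be the product metric. We look for $g=g_0+h$ with $h=h_B+\rho\,g_F$,
where $h_B$, $\rho$ and $\phi$ are defined on $B$. We use the Bianchi gauge, as
in \cite{Bi}. With ${\mathcal B}_g=-{\rm div}_g+\frac12d\,{\rm tr}_g$, and
$\delta_g^*$ the symmetrized covariant derivative, the equations are
\begin{equation}\label{gauge}
\Ric_g+\delta_g^*{\mathcal B}_{g_0}g-a\,d\phi\otimes d\phi+W(\phi)g=0\, ,\qquad
S:=\Delta_g\phi+\gamma W'(\phi)=0\, .
\end{equation}
Their left sides are tensors of the same form as $(h,\phi)$. A solution that is
small in $C^{2,1/2}$ is smooth by ellipticity, and has $\Ric_g<0$. Since
${\mathcal B}_g(a\,d\phi\otimes d\phi-Wg)=-aS\,d\phi$, the form
${\mathcal B}_{g_0}g$ is annihilated by $\nabla^*\nabla-\Ric_g$. So it vanishes,
and (\ref{sys}) holds.

The linearization of (\ref{gauge}) at the origin is
$(h,\phi)\mapsto(\frac12Lh,(\Delta+\mu)\phi)$, where
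$L=\nabla^*\nabla-2\mathring R=\Delta_L+2$, with $\Delta_L$ the Lichnerowicz
Laplacian. We claim that $L\geq 1/2$. On $\rho$, and on the trace of $h_B$, it
acts as $-\Delta+2$. If $k=3$, it acts on trace-free tensors as
$\nabla^*\nabla-1$, and the Weitzenb\"ock formula of Koiso \cite{Ko} gives
$\nabla^*\nabla\geq 3/2$ on these. If $k=2$, there are no invariant holomorphic
quadratic differentials. So every trace-free tensor is the trace-free part of
some $\delta^*\omega$, and $\Delta_L$ acts through the Hodge Laplacian of
$\omega$. This proves the claim.

Interior elliptic estimates on balls of $\bH^k$, squared and integrated over $B$,
now give two facts. First, $\|v\|_2\leq C\|v\|$ for $v\in\cV$, since the powers of
$\Delta$ are bounded on $\cV$. Second, on pairs $w=(h,\psi)$ with $\psi\perp\cV$,
the linearization has an inverse of norm at most $C/\delta$ from $\|\cdot\|_0$ to
$\|\cdot\|_2$. The nonlinear part ${\mathcal N}$ of (\ref{gauge}) satisfies
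$$|{\mathcal N}(w)-{\mathcal N}(w')|_0\leq C(|w|_2+|w'|_2)\,|w-w'|_2$$
for small arguments. Put $r=\e_1\delta\theta\sqrt m$, with $\e_1$ small. By
(\ref{sup}) and the contraction principle, for each $v\in\cV$ with $\|v\|\leq r$
there is a pair $w=(h,\psi)$, depending continuously on $v$, such that
$$\psi\perp\cV\, ,\qquad \|w\|_2\leq C\|v\|^2/\delta\, ,$$
and such that $h$ and $\phi=v+\psi$ solve the first equation in (\ref{gauge}) and
have $S\in\cV$. We thus obtain a continuous map $v\mapsto S(v)$ from a ball in
$\cV$ to $\cV$.

Let $\|v\|=r$, and $Z=\int(|f|_2+m)v^2d\nu\geq mr^2$. With
$c_3=\gamma W'''(0)/2$, we have
$$S=(\Delta+\mu)\phi+(\Delta_g-\Delta)\phi+c_3\phi^2+O(|\phi|^3)\, .$$
We multiply by $f$, and integrate by parts to remove all derivatives from $\phi$.
The Cauchy--Schwarz inequality then gives
$$\Bigl|\int Sf\,d\nu-c_3\int fv^2d\nu\Bigr|\leq
C\bigl(r\|(\Delta+\mu)f\|+\|w\|_2\sqrt Z+\|w\|_2^2+rZ\bigr)\, .$$
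Here $\|w\|_2\leq C\e_1\theta\sqrt Z$ and $r\leq\e_1\theta$. If $\e_0=\e_1^2$,
then (\ref{h2}) gives $r\|(\Delta+\mu)f\|\leq\e_1\theta Z$. So the right side is at
most $C\e_1\theta Z$. By (\ref{h1}), for $\e_1$ small, $\int Sf\,d\nu$ has the sign
of $c_3$ on the whole sphere $\|v\|=r$. Hence $S$ has degree zero on the ball.

On the other hand $S(v)=(\Delta+\mu)v+O(\|v\|^2)$, and $\Delta+\mu$ is invertible
on $\cV$. So the origin is an isolated zero of index $\pm1$, and there is another
zero $v$. As $\cV$ is orthogonal to the constants, the corresponding $\phi$ is
not constant.
\end{proof}

\section{Thin triangles}

In this section $1/4<\mu<3$. We fix a compact interval $J\subset(1/4,3)$ with
$\mu$ in its interior; the positive constants $c$, $C$ may depend on it. We use
the accumulation of eigenvalues that occurs as a cone point opens into a cusp
(cf.\ \cite{Ju}).

For $\lambda=1/4+\omega^2\in J$, let $\Phi_\lambda(r)=P_{-1/2+i\omega}(\cosh r)$ be
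the radial eigenfunction on $\bH^2$ with $\Phi_\lambda(0)=1$. The function
$y=\Phi_\lambda\sqrt{\sinh r}$ solves $y''+(\omega^2+\frac14\sinh^{-2}r)y=0$. It
follows that, for $\lambda,\lambda'\in J$ and $\ell\geq 1$,
\begin{equation}\label{sph}
\begin{gathered}
|\Phi_\lambda|+|\Phi_\lambda'|\leq Ce^{-r/2}\, ,\qquad
\int_0^\ell\Phi_\lambda^2\sinh r\,dr\geq c\ell\, ,\\
|\Phi_\lambda-\Phi_{\lambda'}|\leq C|\lambda-\lambda'|(1+r)e^{-r/2}\, .
\end{gathered}
\end{equation}
We also need the following case of the formula for the integral of a product of
three Legendre functions \cite{BEGMP}:
\begin{equation}\label{triple}
\int_0^\infty\Phi_\lambda^3\sinh r\,dr=
\frac{|\Gamma(\frac14+\frac{3i\omega}{2})|^2\,|\Gamma(\frac14+\frac{i\omega}{2})|^6}
{4\pi^2\,|\Gamma(\frac12+i\omega)|^6}>0\, .
\end{equation}

Let $B_j$ be the triangle with angles $\pi/2$, $\pi/3$ and $\e=\pi/j$, for $j$
large. The spectrum of the associated orbifold is the Neumann spectrum of $B_j$.
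We use polar coordinates $(r,\e t)$ at the vertex of angle $\e$. The metric is
$dr^2+\e^2\sinh^2r\,dt^2$, and
$$B_j=\{0\leq t\leq 1,\ r\leq R_\e(t)\}\, ,\qquad
\cosh R_\e(t)=\frac{\cos\e t}{\sqrt{4\sin^2\e-\sin^2\e t}}\, .$$
Thus $R_\e(t)+\log\e$ is smooth in $(\e,t)$ up to $\e=0$. We put
$\ell=R_\e(0)=\log(1/\e)+o(1)$. Then $0\leq R_\e-\ell<1/6$.

The triangles of the tessellation form regular $j$-gons, and a ball of radius $8$
meets a bounded number of these. If its center has coordinate $r$, it subtends an
angle at most $Ce^{-r}$ at the center of each. So it meets at most $Ce^{-r}/\e$
triangles. We may therefore take $N=C/\e$, and $d\nu$ is then a fixed multiple of
$\sinh r\,dr\,dt$. Moreover, interior estimates give
\begin{equation}\label{decay}
|v|\leq Ce^{-r/2}\|v\|
\end{equation}
for eigenfunctions $v$ with eigenvalue in $J$.

\begin{lemma}\label{tube}
For $j$ large, the eigenvalues of $B_j$ in $J$ are simple, and at distance at least
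$c/\ell$ from each other. Each has an eigenfunction $v$ with $\|v\|^2\leq C\ell$
and $\int v^3d\nu\geq c$.
\end{lemma}

\begin{proof}
Let $v$ be an eigenfunction with eigenvalue $\lambda\in J$. For $r\leq\ell$, its
mean over $t$ is $A\Phi_\lambda(r)$, for some constant $A$. Let
$w=v-A\Phi_\lambda$ on $B_j$. In this paragraph we integrate with respect to the
area. The arcs $r={\rm const}\leq\ell$ have length less than $\pi/6$, and $w$ has
mean zero on them. So
$$\int_{r\leq\ell}w^2\leq\frac1{36}\int(|\nabla w|^2-w_r^2)\, .$$
For $r\geq\ell$ we use $w(r)^2\leq 2w(r-\frac16)^2+\frac13\int_{r-1/6}^rw_r^2\,dr$
and $\sinh r\leq\frac65\sinh(r-\frac16)$, which give
$$\int_{r\geq\ell}w^2\leq\frac{12}5\int_{r\leq\ell}w^2+\frac1{15}\int w_r^2\, .$$
Hence $\int|\nabla w|^2\geq 10\int w^2$. Now $(\Delta+\lambda)w=0$, and the normal
derivative of $w$ vanishes on the two long sides, and is at most $C|A|\sqrt\e$ on
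the short one. Since $\lambda<3$, Green's formula and the trace inequality on the
short side yield $\int(|\nabla w|^2+w^2)\leq CA^2\e$.

In particular $A\neq 0$, so $\lambda$ is simple. We normalize by $A=1$. Then
$\|w\|+\|\nabla w\|\leq C$ and $\|v\|^2\leq C\ell$. If $\lambda'\in J$ is another
eigenvalue, orthogonality gives
$\int_0^\ell\Phi_\lambda\Phi_{\lambda'}\sinh r\,dr\leq C$. By (\ref{sph}), this
integral is at least $c\ell-C|\lambda-\lambda'|\ell^2$. So
$|\lambda-\lambda'|\geq c/\ell$.

Finally, by (\ref{decay}), the region $r\geq\ell/2$ contributes
$O(\ell^{3/2}e^{-\ell/4})$ to $\int v^3d\nu$. On the region $r\leq\ell/2$ the arcs
have length at most $C\sqrt\e$, so the $L^2(\nu)$-norm of $w$ there is at most
$C\sqrt\e$. Replacing $v^3$ by $\Phi_\lambda^3$ on it thus produces an error
$O(\ell\sqrt\e)$. We conclude by (\ref{triple}).
\end{proof}

\begin{proposition}\label{middle}
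If $n\geq 5$ and $1/4<\mu<3$, then {\rm (\ref{sys})} has a solution on a closed
$n$-manifold with $\phi$ nonconstant.
\end{proposition}

\begin{proof}
Let $\lambda_i(j)$ be the $i$-th eigenvalue of $B_j$, and $\e'=\pi/(j+1)$. The map
$$(r,t)\mapsto\bigl(r+\min(r,1)(R_{\e'}(t)-R_\e(t)),\,t\bigr)$$
is $(1+C\e)$-bi-Lipschitz from $B_j$ to $B_{j+1}$, since $R_{\e'}-R_\e$ is $O(\e)$
and its $t$-derivative is $O(\e^2)$. So $\lambda_i(j)\leq(1+C\e)\lambda_i(j+1)$.
Test functions $y(r)/\sqrt{\sinh r}$, supported in long disjoint intervals, show
that $\limsup_j\lambda_i(j)\leq 1/4$ for each $i$. Given $j_0$, choose $i$ with
$\lambda_i(j_0)>\mu$. There is then $j\geq j_0$ with
$\lambda_i(j)>\mu\geq\lambda_i(j+1)$.

So for arbitrarily large $j$, $B_j$ has an eigenvalue $\lambda$ with
$0<\lambda-\mu\leq C\e$. Let $v$ be as in Lemma \ref{tube}. With suitably small
constants, we take
$$\delta=c\ell^{-1}\, ,\qquad f=c\ell^{-1/2}v\, ,\qquad \theta=c\ell^{-3/2}\, ,\qquad m=1\, .$$
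Then $\cV={\mathbb R}v$, $\mu$ is not an eigenvalue, $|f|_2\leq 1$, and (\ref{h1})
holds. Condition (\ref{h2}) follows from $C\e\leq c\,\e_0\ell^{-4}$, which is true
for $j$ large. As $n^2/(2n-2)>3$, we have $W'''(0)\neq 0$ by (\ref{third}). We
apply Proposition \ref{crit}, with $F$ hyperbolic.
\end{proof}

\section{Arithmetic three-manifolds}

In this section $0<\mu\leq 1/4$. We work on $\bH^3$ with curvature $-1$, so the
value to be approached is $\Lambda=2\mu\leq 1/2$. This change of scale affects the
hypotheses of Proposition \ref{crit} by fixed factors only. We write $\lambda_0$
for the bottom of the $L^2$-spectrum.

We obtain totally geodesic surfaces by congruences, as in Millson \cite{Mi}, and
glue along them, as in Gromov and Piatetski-Shapiro \cite{GPS}. The idea of
reaching a prescribed eigenvalue by a sequence of small modifications appears,
for surfaces, in work of Magee \cite{Ma}.

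The \emph{funnel} over a closed hyperbolic surface $\Sigma$ is
$\Sigma\times[0,\infty)$, with metric $dr^2+\cosh^2r\,g_\Sigma$. The positive
function $1/\cosh r$ has eigenvalue $1$ and satisfies the Neumann condition. Hence
\begin{equation}\label{funnel}
\int|\nabla v|^2\geq\int v^2
\end{equation}
for every $v$ of compact support on a funnel, with no boundary condition.

\subsection{The pieces}
In the Klein model, take the regular tetrahedron with vertices $p_1,\dots,p_4$ of
Euclidean norm $\rho$, where
$$\frac{3+\rho^2}{9-\rho^2}=\cos\frac\pi5\, .$$
Then $9/4<\rho^2<3$, and the dihedral angles are $\pi/5$. Truncating by the planes
polar to the vertices, we get
$$\Pi=\{x:\ -\rho^2/3\leq x\cdot p_i\leq 1\ \text{for all }i\}\, .$$
This is a compact polyhedron with four hexagonal faces, and four triangular faces
that meet them orthogonally. For $x\in\Pi$, let $t=\max_i x\cdot p_i\in[0,1]$. We
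have $\sum x\cdot p_i=0$ and $\sum(x\cdot p_i)^2=\frac43\rho^2|x|^2$. Summing the
inequalities $(t-x\cdot p_i)(x\cdot p_i+\rho^2/3)\geq 0$, we obtain
$|x|^2\leq t$. So the distance $r$ from $x$ to the nearest truncating plane
satisfies
\begin{equation}\label{inr}
\sinh r=\frac{1-t}{\sqrt{(\rho^2-1)(1-|x|^2)}}\leq\frac1{\sqrt{\rho^2-1}}\, ,
\qquad \tanh r\leq\frac1\rho<\frac23\, .
\end{equation}

Let $H$ be the group generated by the symmetries of $\Pi$ and the reflections in
its hexagonal faces, and let $P$ be a truncating plane. The convex domain
$\tilde\Omega=H\cdot\Pi$ is bounded by the $H$-translates of $P$, and these lie at
distance at least some $\ell_0>0$ from each other. The stabilizer $T$ of $P$ in $H$
acts on $P$ as the reflection group of the triangle with angles $\pi/2$, $\pi/3$,
$\pi/10$.

Let $\tau=2\cos(\pi/5)$ and $\cO={\mathbb Z}[\tau]$. In Minkowski space, the normals
$e_i$ of the hexagonal faces can be scaled so that $\<e_i,e_i\>=2$ and
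$\<e_i,e_j\>=-\tau$ for $i\neq j$. The Galois conjugate of this form is positive
definite. So the group $G$ of isometries of $\bH^3$ that preserve
$\bigoplus\cO e_i$ is a cocompact arithmetic lattice. It contains $H$. Its
principal congruence subgroups $G(l)$ are torsion-free for integers $l\geq 3$. We
shall use the following theorem of Burger and Sarnak \cite{BS}, which holds for
quadratic forms over totally real fields with these signatures:
\emph{the first nonzero eigenvalue of the quotient of $\bH^3$ by a congruence
subgroup is at least $3/4$.}

Fix $y\in\bigoplus\cO e_i$ normal to $P$. Its stabilizer in $G$ is $T$. Indeed, $T$
has coarea $\pi/15$, and no discrete group of isometries of $\bH^2$ has coarea
less than $\pi/42$. A larger discrete group would therefore contain $T$ with index
two, and would yield a nontrivial symmetry of a scalene triangle.

\begin{lemma}\label{sep}
Given $D$, the following holds for all large integers $j$. If $\sigma\in G$ and
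$\sigma y\equiv y$ mod $j$, then $\sigma\in T$ or ${\rm dist}(P,\sigma P)>2D$.
\end{lemma}

\begin{proof}
The number $t=\<\sigma y-y,y\>$ lies in $j\cO$. As the conjugate form is definite,
the conjugate of $t$ is bounded, and it vanishes only if $\sigma y=y$. Otherwise
the norm of $t$ is at least $j^2$ in absolute value, so $|t|\geq cj^2$. Then
$\cosh{\rm dist}(P,\sigma P)=|\<\sigma y,y\>|/\<y,y\>$ is large.
\end{proof}

The \emph{block} is the compact manifold $\Omega=\tilde\Omega/(H\cap G(l))$. Its
boundary components, which we call \emph{ports}, are totally geodesic and isometric
to $\Sigma=P/(T\cap G(l))$. For $l$ large there are at least four of them, by Lemma
\ref{sep}. Suppose that copies of $\Omega$ are glued along ports according to a
finite connected graph ${\mathcal G}$. We let $Y_{\mathcal G}$ be the complete
hyperbolic manifold obtained by attaching a funnel to each port that is left free.

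\begin{lemma}\label{tree}
If $l$ is large, then $\lambda_0(Y_{\mathcal G})>1/2$ for every tree ${\mathcal G}$.
\end{lemma}

\begin{proof}
Let $Y_0$ consist of one block and its funnels, and let $r$ be the signed distance
to $\partial\Omega$, positive in $\Omega$. Then $\Delta r\leq 2\tanh r$ as
distributions. By (\ref{inr}), the function $e^{2r/3}/\cosh r$ is increasing in $r$
throughout the range of $r$. So it is a positive supersolution of $\Delta+5/9$, and
$\lambda_0(Y_0)\geq 5/9$.

Let $\cA$ be the operator that averages over balls of radius $D\geq 1$ in the
universal cover. On a complete hyperbolic three-manifold it is a function of the
Laplacian. Its value at the spectral parameter $1-\zeta^2$ is
$$A(\zeta)=\int_0^D\frac{\sinh\zeta t}{\zeta}\,\sinh t\,dt\Big/\int_0^D\sinh^2t\,dt\, .$$
So its norm on $Y_0$ is at most $A(2/3)$, while its norm on a manifold with
$\lambda_0\leq 1/2$ is at least $A(1/\sqrt2)$. The ratio of these numbers grows
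exponentially with $D$, and we fix $D$ so that
$$A(1/\sqrt2)>(2+D/\ell_0)\,A(2/3)\, .$$

By Lemma \ref{sep}, for $l$ large, a geodesic arc that crosses $\Omega$ from a port
back to the same port has length greater than $2D$. If ${\mathcal G}$ is a tree, any
geodesic in $Y_{\mathcal G}$ that leaves a port transversally and returns to it
contains such an arc. So all ports have embedded collars of width $D$. Let $U_i$ be
the union of the $i$-th block and the funnels attached to it. Then the
$D$-neighborhood of $U_i$ embeds isometrically in $Y_0$.

We choose a root of the tree. Let $S_i$ be the set of points within distance $D$ of
$U_i$ that lie in $U_i$ or in one of its descendants. A point belongs to at most
$2+D/\ell_0$ of these sets. For $v\geq 0$, the number $\<\cA v,v\>$ is an integral,
over geodesic segments of length at most $D$, of the product of the values of $v$ at
the two ends. We assign each segment to the set $U_i$ closest to the root that it
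meets. It then lies in $S_i$, and so
$$\<\cA v,v\>\leq A(2/3)\sum_i\int_{S_i}v^2\leq(2+D/\ell_0)\,A(2/3)\int v^2\, .$$
Thus the norm of $\cA$ on $Y_{\mathcal G}$ is less than $A(1/\sqrt2)$.
\end{proof}

We fix such an $l$. The next pieces will be used to close up the funnels.

\begin{lemma}\label{res}
For large $j$ there are compact connected hyperbolic manifolds $R_j$, locally
isometrically immersed in $\bH^3/G(l)$, with the following properties.
\begin{enumerate}
\item[a)] The boundary of $R_j$ consists of two totally geodesic copies of $\Sigma$,
with disjoint collars whose widths tend to infinity.
\item[b)] The first nonzero Neumann eigenvalue of $R_j$ is at least $7/10$.
\item[c)] The Dirichlet problem for $\Delta+\Lambda$ on $R_j$ is uniquely solvable,
and $Q(v)=\int(|\nabla v|^2-\Lambda v^2)$ is coercive on the space of
$H^1$-solutions of $(\Delta+\Lambda)v=0$.
\end{enumerate}
\end{lemma}

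\begin{proof}
The elements of $G(l)$ that fix $y$ mod $j$ form a congruence subgroup. By Lemma
\ref{sep}, the quotient $N_j$ contains $\Sigma$ with a two-sided collar of width
tending to infinity. We let $R_j$ be $N_j$ cut along $\Sigma$. This gives (a), and
shows that $\Vol(R_j)\to\infty$.

Choose functions with $\chi_1^2+\chi_2^2=1$ and gradients tending uniformly to zero,
where $\chi_1$ is supported in the collars and equals $1$ near the boundary. If
$\int\chi_2v=0$, we apply (\ref{funnel}) to $\chi_1v$, and the theorem of Burger and
Sarnak to $\chi_2v$. We get $\int|\nabla v|^2\geq(3/4-o(1))\int v^2$ on a subspace of
codimension one. This proves (b), and that $R_j$ is connected.

The first Dirichlet eigenvalue tends to zero, because the volume diverges while the
unit collars are fixed. The second is at least $7/10$, by (b). So $\Lambda$ is not a
Dirichlet eigenvalue. On $H^1(R_j)$, the form $Q$ is nondegenerate of index one, and
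it differs from the squared norm by a compact form. It is negative on the first
Dirichlet eigenfunction, and solutions are $Q$-orthogonal to this function. This
proves (c).
\end{proof}

\subsection{The assembly}

\begin{lemma}\label{min}
There are a constant $C$ and graphs ${\mathcal G}$ with the following property. Let
$K$ be the union of the blocks of $Y=Y_{\mathcal G}$, and let $m$ be the minimum over
$K$ of the positive eigenfunction $\varphi$ with eigenvalue $\lambda_0(Y)$ and
$\int\varphi^2=1$. Then
$$0<\Lambda-\lambda_0(Y)\leq Cm^2\, ,$$
and $m$ can be made arbitrarily small.
\end{lemma}

\begin{proof}
Take a finite connected regular graph of large girth, whose degree is the number of
ports. It gives a closed manifold, which has $\lambda_0=0$. Let ${\mathcal G}$ be
minimal among its connected subgraphs with $\lambda_0<\Lambda$. By Lemma \ref{tree},
${\mathcal G}$ contains a cycle, so $\Vol(K)$ is large. The eigenfunction $\varphi$
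exists by (\ref{funnel}), and $m\leq\Vol(K)^{-1/2}$ is small.

Consider a block that contains a point where $\varphi=m$, and a port along which it
is glued to another block. By the Harnack inequality, $\varphi\leq Cm$ on the unit
collar of this port. Let $\chi$ be a fixed cutoff that vanishes on the port and
equals $1$ outside this collar. We may view $\chi\varphi$ as a function on the
manifold, possibly disconnected, obtained by deleting the corresponding edge. By
minimality,
$$\Lambda\int\chi^2\varphi^2\leq\int|\nabla(\chi\varphi)|^2
=\lambda_0(Y)\int\chi^2\varphi^2+\int|\nabla\chi|^2\varphi^2\, .$$
The last integral is at most $Cm^2$, and $\int\chi^2\varphi^2\geq 1-Cm^2$.
\end{proof}

For $m$ small we have $\lambda_0(Y)>0$, so $K$ has free ports. We attach to each of
them a chain of $i$ copies of $R_j$, and call the result $B_{ij}$. We regard its
totally geodesic boundary as a mirror. It is then an orbifold as in \S4, and its
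spectrum is the Neumann spectrum.

\begin{lemma}\label{avoid}
There is $i_0$, depending only on $K$, such that for each large $j$ there is
$1\leq i\leq i_0$ for which $\Lambda$ is not an eigenvalue of $B_{ij}$.
\end{lemma}

\begin{proof}
Given $\psi\in H^{1/2}(\Sigma)$, consider the $H^1$-functions on a chain of length
$i$ that equal $\psi$ at its initial end, and solve $(\Delta+\Lambda)v=0$ on each
copy of $R_j$. By Lemma \ref{res}(c), $Q$ has a unique critical point among them,
which is a minimum. This is the unique solution on the whole chain with the value
$\psi$ at one end and the Neumann condition at the other. Let $q_i(\psi)\geq 0$ be
the minimum value. Discarding the last copy shows that $q_{i+1}(\psi)\geq q_i(\psi)$.
If equality holds, the solution vanishes on that copy, and then $\psi=0$ by unique
continuation.

On $H^1(K)$, let $Q_i$ be the sum of $Q$ and the forms $q_i$ of the free ports. Let
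$n_i$ be the largest dimension of a subspace on which $Q_i\leq 0$. This is at most
the corresponding number $n_0$ for $Q$, which depends only on $K$. An eigenfunction of
$B_{ij}$ with eigenvalue $\Lambda$ restricts to a nonzero element of the kernel of
$Q_i$.

We claim that $n_{i+1}\leq n_i-\dim\ker Q_i$. Otherwise there is $v\neq 0$ in the
nonnegative spectral subspace of $Q_i$ with $Q_{i+1}(v)\leq 0$. Then $v$ lies in the
kernel of $Q_i$, and it vanishes on $\partial K$. So it solves $(\Delta+\Lambda)v=0$
with zero Cauchy data, which is impossible. Hence the kernel of $Q_i$ is trivial for
some $1\leq i\leq n_0+1$.
\end{proof}

\begin{proposition}\label{small}
If $n=3$ or $n\geq 5$, and $0<\mu\leq 1/4$, then {\rm (\ref{sys})} has a solution on a
closed $n$-manifold with $\phi$ nonconstant.
\end{proposition}

\begin{proof}
We take $Y$ from Lemma \ref{min}, and $B=B_{ij}$ from Lemma \ref{avoid}. Below, the
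constants $c$, $C$ are independent of $Y$ and $j$, and $o(1)$ refers to $j\to\infty$
with $Y$ fixed. A short closed geodesic in the double of $B$ would lie in a block, in
a copy of $R_j$, or in the unit collar of a copy of $\Sigma$. All of these immerse
locally isometrically in $\bH^3/G(l)$. So the injectivity radius is bounded below, and
the number $N$ of \S4 can be taken to be a fixed constant.

Let $\delta=\mu/5$. In the present scale, $\cV$ then corresponds to eigenvalues
between $4\Lambda/5$ and $6\Lambda/5\leq 3/5$. Let $v\in\cV$, with $\int v^2=1$. On a
copy $R$ of $R_j$, take a cutoff $\chi$ that vanishes on $\partial R$ and equals $1$
outside the unit collars. Writing $v=-\Delta v'$ with $v'\in\cV$, we have
$$\Bigl|\int_Rv\Bigr|\leq\Bigl|\int_R\<\nabla\chi,\nabla v'\>\Bigr|+\int_R(1-\chi)|v|\leq C\, .$$
The number of copies is bounded independently of $j$, and their volume diverges. So
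Lemma \ref{res}(b) gives
$$\frac35\geq\int_B|\nabla v|^2\geq\frac7{10}\int_{B\setminus K}v^2-o(1)\, .$$
Hence $\int_Kv^2\geq 1/8$ for $j$ large.

By Lemma \ref{res}(a), a neighborhood of $K$ in $Y$, of width tending to infinity,
embeds in $B$. We cut off $\varphi$ near the edge of this neighborhood, and multiply it
by a small fixed constant. This gives a function $f\geq 0$ on $B$ with $|f|_2\leq 1$.
The Harnack inequality and interior estimates give $|\varphi|_2\leq C\varphi$, and
$\varphi$ is in $L^2$ and tends to zero at infinity. Therefore
$$|f|_2\leq Cf+o(1)\, ,\qquad f\geq cm\ \text{on }K\, ,$$
$$\|f\|\geq c\, ,\qquad \|(\Delta+\Lambda)f\|\leq Cm^2+o(1)\, .$$
The first line and the bound $\int_Kv^2\geq 1/8$ show that, for $j$ large, (\ref{h1})
holds with a constant $\theta$ independent of $Y$. We now choose $Y$ so that $Cm^2$ is
small compared with $\e_0\delta\theta^2m^{3/2}$, and then take $j$ large. The second
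line gives (\ref{h2}), and shows that $\cV\neq 0$. By (\ref{third}) and Lemma
\ref{avoid}, the remaining hypotheses of Proposition \ref{crit} hold. We apply it with
$F$ a point if $n=3$, and a closed hyperbolic $(n-3)$-manifold if $n\geq 5$.
\end{proof}

\section{The rigidity exponent}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\geq 5$ and $p>1$.
\begin{enumerate}
\item If $p\geq n/2$, every critical metric of $\cE_p$ on a closed $n$-manifold whose
scalar curvature does not change sign is Einstein or scalar flat.
\item If $p<n/2$, there is a closed $n$-manifold with a critical metric of $\cE_p$
whose scalar curvature is negative and nonconstant.
\end{enumerate}
For $n=3$, the first statement holds, and the second holds for $10/7\leq p<3/2$.
\end{theorem}

\begin{proof}
The first statement is Proposition \ref{rigid}. For the second, the number $\mu$ in
(\ref{mu}) is positive. So one of Propositions \ref{large}, \ref{middle} and
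\ref{small} gives a closed solution of (\ref{sys}) with $\phi$ nonconstant, and we apply
Lemma \ref{conf}. When $n=3$, the condition $\mu\leq 1/4$ of Proposition \ref{small}
reads $p\geq 10/7$.
\end{proof}

For the functionals of \cite{Ya} with odd exponent, the assumption on the sign can be
dropped.

\begin{corollary}\label{odd}
Let $p\geq 3$ be an odd integer, and $n\geq 3$. All critical metrics of
$\Vol(g)^{(2p-n)/n}\int s_g^p\,dv_g$ on closed $n$-manifolds are Einstein or scalar flat
if and only if $n\leq 2p$.
\end{corollary}

\begin{proof}
Near a metric whose scalar curvature has no zeros, the functional is $\pm\cE_p$. By
Proposition \ref{rigid} and Theorem \ref{main}, it suffices to show that a critical
metric with $s(x)=0$ at some point $x$ is scalar flat. Equations (\ref{el}) and
(\ref{tr}) hold with $u=s^{p-1}\geq 0$, and with $s^p$ in place of $|s|^p$. At $x$, the
Hessian of $s^{p-1}$ has rank at most one, and by (\ref{el}) it is a multiple of $g$. So
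it vanishes, and (\ref{tr}) gives $\kappa\bar m=0$. Then $\Delta u=\kappa su$, and
$u\equiv 0$ by the strong maximum principle.
\end{proof}

\begin{example}
Let $p=5$. Rigidity holds exactly in dimensions $n\leq 10$. For $n=11$ we have
$\mu=11/80$, and the critical metric comes from \S6. It lives on the product of a
hyperbolic three-manifold and a hyperbolic eight-manifold. For $12\leq n\leq 33$ it
comes from \S5, and for $n\geq 34$ from \S3.
\end{example}

Two questions are not settled here. We have not determined the full set of exponents in
dimensions three and four. And for $p\neq n/2$, we do not know whether a critical metric
of $\cE_p$ can have scalar curvature that changes sign.

\end{document}
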